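\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsfonts, amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ev}{ev}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{A Short Proof that Cell Systems Classify $\overline{\operatorname{Rep}(U_q(\mathfrak{sl}_N))}$ Module Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short proof of the theorem of Copeland and Edie-Michell that Kazhdan-Wenzl cell systems on a graph $\Gamma$ classify the module categories over $\overline{\operatorname{Rep}(U_q(\mathfrak{sl}_N))^\omega}$ with fusion graph $\Gamma$. The proof covers every rank, level and twist. It assumes no presentation of the category, and uses neither planar algebras, nor the braiding, nor formulas for antisymmetrisers.

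The main observation is that the quantum determinant can be moved past a strand using only the projection onto its image. A cell system therefore extends to a tensor functor as soon as one knows that the Markov trace on the Hecke algebras is unique. In the other direction, the rotation relation for the cells is the vanishing of a sum of squares.
\end{abstract}

\maketitle

\section{Introduction}

The fusion categories built from $U_q(\mathfrak{sl}_N)$ at roots of unity describe the $SU(N)$ Wess-Zumino-Witten models, and their module categories are the \textit{quantum subgroups} of $SU(N)$. Such a module has a fusion graph, which records how the vector representation $\Lambda_1$ acts on its simple objects. It is natural to ask what data on a graph is needed to rebuild the module. For $N=2$ this was answered by Etingof and Ostrik \cite{EO}, and for $N=3$ by Ocneanu's cells \cite{Ocn,EP}. Copeland and Edie-Michell \cite{CEM} found an answer for all $N$, in the form of a cubic system of equations which they call the Kazhdan-Wenzl (KW) cell system. Our aim is a direct proof of their main theorem.

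\begin{thm}\cite[Theorem 1.1]{CEM}\label{thm:main}
Fix integers $N\geq 2$ and $k\geq 1$, put $q=e^{\pi i/(N+k)}$, and let $\omega^N=1$. For a finite directed graph $\Gamma$ of norm $[N]_q$, the following sets are in bijection:
\begin{enumerate}
\item equivalence classes of pivotal $\overline{\operatorname{Rep}(U_q(\mathfrak{sl}_N))^\omega}$-module categories on which $\Lambda_1$ acts with fusion graph $\Gamma$;
\item equivalence classes of KW cell systems on $\Gamma$ with parameters $(N,q,\omega)$.
\end{enumerate}
The same holds with the word ``pivotal'' removed.
\end{thm}

Cell systems and their equivalences are recalled in Definition~\ref{defn:KW}. Module categories are always finite and semisimple.

\begin{remark}
An equivalence of cell systems fixes the vertices of $\Gamma$. Accordingly, the simple objects in (1) are labelled by these vertices, and equivalences respect the labels. Two labellings of one module differ by an automorphism of $\Gamma$. Unlabelled modules are therefore classified by the $\operatorname{Aut}(\Gamma)$-orbits in (2).
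\end{remark}

Let us recall the proof in \cite{CEM}, which is the only one we know of. It begins with the Kazhdan-Wenzl presentation \cite{KW}, extended to strands of both orientations. The generators are a Hecke element $u$ and the quantum determinant $b\colon\one\to\Lambda_1^{\otimes N}$. Two of the relations are large: one equates $bb^\dag$ with the antisymmetriser, and the other braids a strand over $b$. (The presentation has the same shape in recent work such as \cite{EK}.) These two relations are derived from the cell equations by skein calculations. An oriented version of the graph planar algebra embedding theorem of \cite{GMPPS} is then proved, and a unitarisability theorem for modules is quoted.

We construct the functor directly, using only tensor powers of $\Lambda_1$. Three observations make this short.
\begin{itemize}
\item The braiding relation is needed only to express $1\otimes b$ as an endomorphism applied to $b\otimes 1$. But $(1\otimes b^\dag)(b\otimes 1)$ is a non-zero scalar $c$, and so
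\[ 1\otimes b=c^{-1}(1\otimes bb^\dag)(b\otimes 1). \]
This identity does the same job, and there is nothing to calculate.
\item The projection $bb^\dag$ is some polynomial in the Hecke generators, and we never need to know which. It can be transported to the graph together with all its partial traces.
\item Conversely, the value of $c$ alone forces the cells of a module to be rotation invariant, with the Frobenius-Perron weights. So no duals or pivotal structures have to be constructed on the graph.
\end{itemize}

Several ingredients are due to others. That a positive Markov trace determines the kernel of a Hecke algebra representation goes back to Ocneanu, Jones and Wenzl \cite{Jones,W88}, and Lemma~\ref{lem:phi} is essentially \cite[Corollary 3.2]{Pin}. Padding morphisms with determinants to make them endomorphisms is a device of Doplicher and Roberts \cite{DR} and of Kazhdan and Wenzl \cite{KW}. The results closest to our Theorem~\ref{thm:ext} are the embedding theorems of Pinzari \cite{Pin} and Jordans \cite{Jor} for real $q$, whose arguments go through the braiding relation. The use of positivity to identify $bb^\dag$ also occurs in \cite{CEM}. Theorem~\ref{thm:unitary}, on unitary structures, is known \cite{CGGH,Reu}. We prove it anyway, so that our only inputs are the basic facts collected in Section~\ref{sec:prelims}.

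\section{Preliminaries}\label{sec:prelims}

Our reference for tensor categories is \cite{EGNO}. We fix $N,k,q,\omega$ as in Theorem~\ref{thm:main}, and write
\[ \cC=\overline{\operatorname{Rep}(U_q(\mathfrak{sl}_N))^\omega},\qquad x=\Lambda_1,\qquad [n]=\frac{q^n-q^{-n}}{q-q^{-1}},\qquad \tau=(-1)^{N+1}\omega. \]
Tensor powers are written $x^n$. The symbol $1$ denotes an identity morphism whose size is clear from context.

\subsection{The Category $\cC$}\label{sub:C}

The untwisted category is the semisimplified category of tilting modules \cite{AP}. It is $\mathbb{Z}_N$-graded, with $x$ in degree $1$. The twist multiplies the associator on objects of degrees $i,j,l\in\{0,\dots,N-1\}$ by $\omega^{l\lfloor (i+j)/N\rfloor}$. We replace $\cC$ by a strict model, and use the following standard facts.

\begin{enumerate}[(C1)]
\item $\cC$ is a unitary fusion category \cite{W98}. The object $x$ is simple of dimension $[N]$, every simple object is a summand of some $x^n$, and $\Hom(x^m,x^n)=0$ unless $m\equiv n \pmod N$.
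\item Let $u\in\End(x^2)$ be $[2]$ times the orthogonal projection onto $\Lambda_2$, so that $u$ has trace $[N][N-1]$. Let $u_i\in\End(x^n)$ act as $u$ on factors $i$ and $i+1$. These elements satisfy the Hecke relations
\begin{equation}\label{eq:hecke}
u_i^2=[2]u_i,\qquad u_iu_{i+1}u_i-u_i=u_{i+1}u_iu_{i+1}-u_{i+1},\qquad u_iu_j=u_ju_i\quad(|i-j|>1).
\end{equation}
They generate the algebra $\End(x^n)$. This is quantum Schur-Weyl duality \cite{DPS}.
\item $\Hom(\one,x^N)$ is spanned by an isometry $b$, which satisfies $u_ib=[2]b$ for all $i$, and
\begin{equation}\label{eq:zigzag}
(1_x\otimes b^\dag)(b\otimes 1_x)=\frac{\tau}{[N]}.
\end{equation}
\end{enumerate}

We recall where the scalar in \eqref{eq:zigzag} comes from. For $\omega=1$, the morphism $b$ is a multiple of the quantum determinant $d=\sum_{\sigma\in S_N}(-q)^{\ell(\sigma)}\epsilon_{\sigma(1)}\otimes\dots\otimes \epsilon_{\sigma(N)}$. Its adjoint is a multiple of the functional $d'$ with the same coefficients in the dual basis. From $\sum_\sigma q^{2\ell(\sigma)}=q^{N(N-1)/2}[N]!$ we get
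\[ d'd=q^{N(N-1)/2}[N]!,\qquad (1\otimes d')(d\otimes \epsilon_1)=(-q)^{N-1}q^{(N-1)(N-2)/2}[N-1]!\,\epsilon_1, \]
and the ratio is $(-1)^{N+1}/[N]$. Rebracketing $x^N\otimes x$ as $x\otimes x^N$ uses the associators of degrees $(1,j,1)$ for $1\leq j<N$, so the twist contributes one factor of $\omega$. The opposite convention for the twist would replace $\omega$ by $\overline\omega$ throughout.

Let $\cC_0$ be the full subcategory on the objects $x^n$, $n\geq 0$. Let $E,E'\colon\End(x^n)\to\End(x^{n-1})$ be the right and left partial traces for the unitary spherical structure. As $x$ is simple, comparing traces gives
\begin{equation}\label{eq:values}
E(u)=E'(u)=[N-1],\qquad E^{N-1}(bb^\dag)=(E')^{N-1}(bb^\dag)=\frac1{[N]}.
\end{equation}

\subsection{The Path Category}

Let $\Gamma$ have vertex set $V$, and write $s(p)$ and $t(p)$ for the source and target of a path $p$. The definition of a cell system presupposes a positive Frobenius-Perron eigenvector $\lambda$ of $\Gamma$, which we now fix:
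\[ \sum_{e\,:\,s(e)=v}\lambda_{t(e)}=[N]\lambda_v\qquad(v\in V). \]
Every fusion graph has one, given by the Frobenius-Perron dimensions of the simple objects. We do not need $\Gamma$ to be connected.

Let $X^n$ be the Hilbert space with orthonormal basis the paths of length $n$, graded by source and target. Thus $\one=X^0$ has basis $V$. The \textit{path category} $\cP(\Gamma)$ has objects the $X^n$, and morphisms the graded linear maps. Concatenation of paths makes it a strict monoidal $\dag$-category. We write $T_{p,p'}$ for the coefficient of $p$ in $Tp'$. A morphism $B\colon\one\to X^N$ is a function $B(p)$ on based loops of length $N$.

Define $E,E'\colon\End(X^n)\to\End(X^{n-1})$ by the following sums over edges:
\[ E(T)_{p,p'}=\sum_e\frac{\lambda_{t(e)}}{\lambda_{s(e)}}\,T_{pe,p'e},\qquad E'(T)_{p,p'}=\sum_e\frac{\lambda_{s(e)}}{\lambda_{t(e)}}\,T_{ep,ep'}. \]
On iterating, the weights telescope to $\lambda_{t(p)}/\lambda_{s(p)}$ along a path $p$. This weight is positive, and equals $1$ on loops. The following rules can now be read off from the definition.
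\begin{enumerate}[(E1)]
\item $E(1_X)=[N]$, and $E(S\otimes T)=S\otimes E(T)$.
\item $E\big((S\otimes 1_X)\,T\,(S'\otimes 1_X)\big)=S\,E(T)\,S'$.
\item $E^N\big(S(1\otimes BB^\dag)\big)=(1\otimes B^\dag)S(1\otimes B)$ for any $B\colon\one\to X^N$. In particular $E^N(BB^\dag)=B^\dag B$.
\item If $T\in\End(X^n)$ and $E^n(T^\dag T)=0$, then $T=0$.
\end{enumerate}
The same rules hold in $\cC_0$, where they are the usual properties of partial traces. Their mirror images hold for $E'$, with the possible exception of $E'(1_X)=[N]$, which we never use.

\subsection{Module Categories}\label{sub:modules}

Let $\cV$ be the multi-tensor category of finite dimensional $V\times V$-graded vector spaces, with $(Y\otimes Z)_{vw}=\bigoplus_{a\in V}Y_{va}\otimes Z_{aw}$. A $\cC$-module $\cM$ with simple objects $m_v$, $v\in V$, is the same thing as a tensor functor $F\colon\cC\to\cV$; see \cite[Section 7.1]{EGNO} and \cite{EO}. Writing the action on the right, we have $F(y)_{vw}=\Hom(m_w,m_v\otimes y)$. Labelled modules are equivalent exactly when their functors are monoidally isomorphic. The fusion graph is $\Gamma$ exactly when $F(x)\cong X$.

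\begin{defn}
A \textit{realisation} is a strict monoidal linear functor $F\colon\cC_0\to\cP(\Gamma)$ with $F(x)=X$. It is a \textit{$\dag$-realisation} if it preserves adjoints. An \textit{isomorphism} $F\to F'$ is an invertible $T\in\End(X)$ such that $T^{\otimes n}F(f)=F'(f)T^{\otimes m}$ for all $f\colon x^m\to x^n$.
\end{defn}

By (C1), $\cC$ is the additive and idempotent completion of $\cC_0$. Hence tensor functors $\cC_0\to\cV$ extend to $\cC$, uniquely up to isomorphism. Once we choose an isomorphism $F(x)\cong X$, the tensor structure of $F$ identifies $F(x^n)$ with $X^n$, and $F|_{\cC_0}$ becomes a realisation. Therefore
\begin{equation}\label{eq:dictionary}
\{\text{$\cC$-modules with fusion graph $\Gamma$}\}/\text{equivalence}\;\cong\;\{\text{realisations}\}/\text{isomorphism}.
\end{equation}

Finally, $\cM$ is \textit{pivotal} if it has a module trace \cite{Sch,GMPPS}. This is a non-degenerate trace $\Tr$ on $\cM$ such that the trace of each $S\in\End(m\otimes y)$ equals the trace of its partial trace over $y$.

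\section{Kazhdan-Wenzl Without the Braiding}\label{sec:ext}

This section contains the heart of the proof. For $U\in\End(X^2)$ we define $U_i\in\End(X^n)$ as in (C2).

\begin{thm}\label{thm:ext}
Suppose that $U\in\End(X^2)$ and $B\colon\one\to X^N$ satisfy:
\begin{enumerate}[(a)]
\item $U^\dag=U$, the $U_i$ obey \eqref{eq:hecke}, and $E(U)=[N-1]$;
\item $B^\dag B=1$, and $U_iB=[2]B$ for $1\leq i<N$;
\item $(1_X\otimes B^\dag)(B\otimes 1_X)=\tau E^{N-1}(BB^\dag)$.
\end{enumerate}
Then there is a unique $\dag$-realisation $F$ with $F(u)=U$ and $F(b)=B$.
\end{thm}

We assume (a)--(c) for the rest of the section, and first define $F$ on endomorphisms.

\begin{lem}\label{lem:phi}
There are unital $\dag$-homomorphisms $\phi\colon\End(x^n)\to\End(X^n)$ with $\phi(u_i)=U_i$. They satisfy $\phi(f\otimes g)=\phi(f)\otimes\phi(g)$ and $\phi E=E\phi$.
\end{lem}
\begin{proof}
Let $H_n$ be the $\dag$-algebra with self-adjoint generators $h_1,\dots,h_{n-1}$ and relations \eqref{eq:hecke}, with $H_0=H_1=\mathbb{C}$. We have $\dag$-homomorphisms $\pi\colon H_n\to\End(x^n)$ and $\Pi\colon H_n\to\End(X^n)$, and $\pi$ is onto by (C2).

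For $n\geq 2$, the algebra $H_n$ is spanned by the elements $a$ and $ah_{n-1}a'$ with $a,a'\in H_{n-1}$. Indeed, by induction the relations \eqref{eq:hecke} reduce any word $h_{n-1}ah_{n-1}$ to words with at most one $h_{n-1}$. By (E1), (E2) and \eqref{eq:values},
\[ E\pi(a)=[N]\pi(a),\qquad E\pi(ah_{n-1}a')=[N-1]\pi(aa'), \]
and by (a) the same formulas hold for $\Pi$. So for every $n\geq1$ and $h\in H_n$ there is one $h'\in H_{n-1}$ with
\begin{equation}\label{eq:same}
E\pi(h)=\pi(h')\qquad\text{and}\qquad E\Pi(h)=\Pi(h').
\end{equation}
After $n$ steps we find that $E^n\pi(h)$ and $E^n\Pi(h)$ are the same scalar. If $\pi(h)=0$, then applying this to $h^\dag h$ and using (E4) gives $\Pi(h)=0$. Thus $\Pi=\phi\pi$ for a $\dag$-homomorphism $\phi$. It commutes with $E$ by \eqref{eq:same}. It respects tensor products because it does so on the generators.
\end{proof}

\begin{lem}\label{lem:det}
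We have $\phi(bb^\dag)=BB^\dag$, and
\begin{equation}\label{eq:slide}
1_x\otimes b=\overline\tau[N]\,(1_x\otimes bb^\dag)(b\otimes 1_x),\qquad 1_X\otimes B=\overline\tau[N]\,(1_X\otimes BB^\dag)(B\otimes 1_X).
\end{equation}
\end{lem}
\begin{proof}
Write $bb^\dag$ as a polynomial in the $u_i$. It acts on $b$ by its value at $u_1=\dots=u_{N-1}=[2]$, so this value is $1$. By (b), the projection $P=\phi(bb^\dag)$ then satisfies $PB=B$. Hence $P-BB^\dag$ is a projection. As
\[ E^N(P-BB^\dag)=\phi(b^\dag b)-B^\dag B=0, \]
rule (E4) gives $P=BB^\dag$.

It follows from \eqref{eq:values} that $E^{N-1}(BB^\dag)=\phi(E^{N-1}(bb^\dag))=1/[N]$. So (c) says that $B$ satisfies \eqref{eq:zigzag}, just as $b$ does. Composing these two equations on the left with $1_x\otimes b$ and $1_X\otimes B$ gives \eqref{eq:slide}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Put $b_r=b^{\otimes r}$ and $B_r=B^{\otimes r}$. These are isometries, and $\phi(b_rb_r^\dag)=B_rB_r^\dag$ by the two lemmas. Let $f\colon x^m\to x^n$. If $m\not\equiv n\pmod N$ then $f=0$, and we set $F(f)=0$. Otherwise choose $r,s\geq0$ with $m+rN=n+sN$, so that $b_sb_r^\dag\otimes f$ is an endomorphism. It is unchanged when multiplied by $b_sb_s^\dag\otimes1$ on the left and by $b_rb_r^\dag\otimes 1$ on the right. Applying $\phi$, we see that
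\begin{equation}\label{eq:F}
\phi(b_sb_r^\dag\otimes f)=B_sB_r^\dag\otimes F(f)
\end{equation}
for a unique morphism $F(f)\colon X^m\to X^n$, namely $F(f)=(B_s^\dag\otimes 1)\,\phi(b_sb_r^\dag\otimes f)\,(B_r\otimes 1)$. Tensoring \eqref{eq:F} on the left with $\phi(bb^\dag)=BB^\dag$ gives the same equation for $(r+1,s+1)$. So $F(f)$ does not depend on the choice of $(r,s)$.

By the uniqueness in \eqref{eq:F}, the map $F$ is linear, preserves adjoints, and satisfies $F(f\otimes 1)=F(f)\otimes 1$. It preserves composition because $(b_tb_s^\dag\otimes g)(b_sb_r^\dag\otimes f)=b_tb_r^\dag\otimes gf$, and likewise for $B$. Taking $r=s=0$ shows that $F=\phi$ on endomorphisms. Taking $(r,s)=(1,0)$ shows that $F(b)=B$, since $b^\dag\otimes b=bb^\dag$.

It remains to prove that $F(1_x\otimes f)=1_X\otimes F(f)$. This holds for endomorphisms by Lemma~\ref{lem:phi}. It holds for $f=b$, because $F$ sends the right hand side of the first equation in \eqref{eq:slide} to that of the second. It therefore holds for the morphisms $b\otimes 1$ and $b^\dag\otimes 1$. These and the endomorphisms generate $\cC_0$ under composition: any $f\colon x^m\to x^{m+rN}$ factors as
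\[ f=\big(f\,(b_r^\dag\otimes 1)\big)\circ(b_r\otimes 1), \]
and the remaining non-zero morphisms are adjoints of these. Hence $F$ is strict monoidal. The same factorisation, together with (C2), shows that $F$ is unique.
\end{proof}

\section{Unitary Structures on Modules}\label{sec:unitary}

The next theorem is a general fact about unitary fusion categories, and a reader who knows it may skip this section. Existence is due to Carpi, Gaudio, Giorgetti and Hillier \cite{CGGH}, and uniqueness to Reutter \cite{Reu}. The methods, Perron-Frobenius theory and polar decomposition, are also theirs. We arrange the first part to imitate the construction of Frobenius-Perron dimensions \cite[Section 3.3]{EGNO}, which avoids algebra objects.

\begin{thm}\label{thm:unitary}
Every realisation is isomorphic to a $\dag$-realisation. If two $\dag$-realisations are isomorphic, then there is a unitary isomorphism between them.
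\end{thm}
\begin{proof}
Let $F\colon\cC\to\cV$ be a tensor functor. We will find inner products on the spaces $F(y)_{vw}$ for which $F$ preserves adjoints and has unitary tensor structure. Choosing orthonormal bases of the $F(x)_{vw}$ then gives the first claim.

Write $\xi\eta\in F(y\otimes z)$ for the image of $\xi\otimes\eta$. The condition that $F(y)_{vw}\neq0$ for some $y$ is an equivalence relation on $V$. We treat its classes separately, and so may assume that there is only one. Fix $o\in V$, and put $G_v(y)=F(y)_{vo}$ and $G(y)=\bigoplus_vG_v(y)$.

By a \textit{form} we mean a family $h$ of Hermitian forms on the spaces $G(y)$ such that $h(F(f)\eta,\eta')=h(\eta,F(f^\dag)\eta')$ for all morphisms $f$. Every object is an orthogonal sum of simples. So a form amounts to an arbitrary Hermitian form on $G(y)$ for each of the finitely many simples $y$, and positivity can be tested on these. The null vectors of a form are preserved by every $F(f)$. Its \textit{support} is the set of $v$ for which $G_v$ is not null. Define forms
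\[ (\Phi h)(\eta,\eta')=\sum_\zeta h(\eta\zeta,\eta'\zeta),\qquad h^\xi(\eta,\eta')=h(\xi\eta,\xi\eta'), \]
where $\zeta$ runs over fixed bases of the spaces $F(z)_{oo}$ with $z$ simple, and $\xi$ is any vector in some $F(y)$. The operator $\Phi$ preserves the condition $h\geq 0$, and does not enlarge supports. By associativity it commutes with $h\mapsto h^\xi$.

\textit{Step 1: if $h\geq0$, and $\Phi h$ has a null vector $\eta\in G(y)$ with $\eta_v\neq0$, then $G_v$ is null for $h$.} The vector $\eta\zeta$ is null for $h$ whenever $\zeta\in F(z)_{oo}$ with $z$ simple, and hence for arbitrary $z$. As $F$ preserves duals, the evaluation $\ev\colon y\otimes y^*\to\one$ pairs $F(y)_{vo}$ perfectly with $F(y^*)_{ov}$. Choose $\eta^*\in F(y^*)_{ov}$ such that $F(\ev)(\eta\eta^*)$ is the basis vector $v$ of $F(\one)$. Then every $\theta\in G_v(z)$ equals $F(\ev\otimes1)(\eta\zeta)$ with $\zeta=\eta^*\theta$, and so is null.

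\textit{Step 2: there are $\mu>0$ and forms $h_v$, supported on $\{v\}$ and positive definite on $G_v$, with $\Phi h_v=\mu h_v$.} By Step 1, $\Phi$ takes each non-zero $h\geq0$ supported on $\{o\}$ to a form which is positive definite on $G_o$. Brouwer's fixed point theorem, applied to a base of this cone, gives $h_o$ and $\mu$. For $v\neq o$ take $h_v=h_o^\xi$ with any $0\neq\xi\in F(y)_{ov}$.

\textit{Step 3: if $\Phi h=\mu h$, then $h$ is a linear combination of the $h_v$.} After adding such a combination, we may assume that $h\geq0$, with support $S$ as small as possible. Suppose $S\neq\emptyset$, and subtract the largest multiple of $\sum_{v\in S}h_v$ which leaves the form positive semidefinite. The result is an eigenvector of $\Phi$, and has a non-zero null vector in some $\bigoplus_{v\in S}G_v(y)$. By Step 1 its support is smaller than $S$, a contradiction. So $h=0$.

Now let $\xi=\sum_w\xi_w$ with $\xi_w\in F(y)_{vw}$. Step 3 applies to $h_v^\xi$, and gives numbers $\|\xi_w\|^2$ such that
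\[ h_v(\xi\eta,\xi\eta)=\sum_w\|\xi_w\|^2\,h_w(\eta,\eta)\qquad\text{for all $z$ and all }\eta\in G(z). \]
Taking $0\neq\eta\in G_w(z)$ shows that $\|\xi_w\|^2$ depends only on $\xi_w$, and comes from an inner product on $F(y)_{vw}$. Give each $G(z)$ the inner product $\sum_vh_v$. After polarising in $\xi$ and in $\eta$, the displayed equation says that $F(y)\otimes G(z)\to G(y\otimes z)$ is unitary. Consequently, after tensoring with $G(z)$, the maps $F(f)$ and $F(f^\dag)$ are adjoint and the structure maps of $F$ are unitary. We can choose $z$ with every $G_v(z)\neq0$, and then the factor $G(z)$ may be cancelled. This proves the first claim.

For the second, let $T\colon F\to F'$ be an isomorphism of $\dag$-realisations. Taking adjoints shows that $T^\dag$ is an isomorphism $F'\to F$, so $T^\dag T$ is an automorphism of $F$. Since $|T|^{\otimes n}$ is the positive square root of $(T^\dag T)^{\otimes n}$, so is $|T|$. Then $T|T|^{-1}$ is a unitary isomorphism $F\to F'$.
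\end{proof}

\section{Kazhdan-Wenzl Cells}\label{sec:cells}

A cell system attaches a number $U_{p,p'}$ to each pair of paths of length $2$ with common endpoints, and a number $B(p)$ to each based loop of length $N$. These are the entries of two morphisms of $\cP(\Gamma)$. The equations of \cite[Section 5]{CEM} are the entries of the identities below, and we keep their names.

\begin{defn}\label{defn:KW}
A \textit{KW cell system} on $\Gamma$ is a pair $U\in\End(X^2)$, $B\colon\one\to X^N$ satisfying
\begin{align*}
\text{(R1)}&\quad E'(U)=E(U)=[N-1], & \text{(R2)}&\quad U^\dag=U,\\
\text{(R3)}&\quad U_1U_2U_1-U_1=U_2U_1U_2-U_2, & \text{(Hecke)}&\quad U^2=[2]U,\\
\text{(RI)}&\quad \lambda_{s(e)}B(ep)=\tau\lambda_{t(e)}B(pe), & \text{(BA)}&\quad U_1B=[2]B,\\
\text{(N)}&\quad B^\dag B=1.
\end{align*}
In (RI), $e$ is any edge and $p$ is any path of length $N-1$ from $t(e)$ to $s(e)$. Two cell systems $(U,B)$ and $(U',B')$ are \textit{equivalent} if some unitary $T\in\End(X)$ satisfies $T^{\otimes2}U=U'T^{\otimes 2}$ and $T^{\otimes N}B=B'$.
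\end{defn}

For any $B$, the morphism $Z=(1_X\otimes B^\dag)(B\otimes 1_X)$ has entries
\[ Z_{e,e'}=\sum_pB(ep)\overline{B(pe')}. \]
Here $e,e'$ are parallel edges, and $p$ runs over the paths in (RI). The entries of $E^{N-1}(BB^\dag)$ and $(E')^{N-1}(BB^\dag)$ are respectively
\[ \frac{\lambda_{s(e)}}{\lambda_{t(e)}}\sum_pB(ep)\overline{B(e'p)}\qquad\text{and}\qquad\frac{\lambda_{t(e)}}{\lambda_{s(e)}}\sum_pB(pe)\overline{B(pe')}. \]
Applying (RI) to one factor in each sum, we obtain
\begin{equation}\label{eq:RI}
\text{(RI)}\quad\Longrightarrow\quad Z=\tau E^{N-1}(BB^\dag)=\tau (E')^{N-1}(BB^\dag).
\end{equation}

\begin{lem}\label{lem:cells}
The map $F\mapsto(F(u),F(b))$ is a bijection from $\dag$-realisations to KW cell systems.
\end{lem}
\begin{proof}
Let $(U,B)$ be a cell system. We check the hypotheses of Theorem~\ref{thm:ext}. Condition (a) is immediate, and (c) is \eqref{eq:RI}. For $i\leq N-2$, the operator $U_i$ acts on a loop $pe$ by changing $p$ while keeping its endpoints, and $U_{i+1}$ acts on $ep$ in the same way. So by (RI), $U_iB=[2]B$ implies $U_{i+1}B=[2]B$. Thus (BA) and (N) give (b), and $(U,B)$ comes from a unique $\dag$-realisation.

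Conversely, let $F$ be a $\dag$-realisation, with $U=F(u)$ and $B=F(b)$. Relations (R2), (R3), (Hecke), (BA) and (N) are images of relations in $\cC_0$. So is the equation $Z=\tau/[N]$. As $(e,p)$ varies, each of $ep$ and $pe$ runs once through the based loops of length $N$. Hence by (N),
\begin{align*}
\sum_{e,p}\big|\lambda_{s(e)}B(ep)-\tau\lambda_{t(e)}B(pe)\big|^2&=2\sum_v\lambda_v^2-2\operatorname{Re}\sum_e\lambda_{s(e)}\lambda_{t(e)}\,\overline\tau Z_{e,e}\\
&=2\sum_v\lambda_v^2-\frac2{[N]}\sum_e\lambda_{s(e)}\lambda_{t(e)}=0,
\end{align*}
where the last step is the eigenvector equation. This proves (RI).

Now \eqref{eq:RI} gives $E^{N-1}(BB^\dag)=1/[N]$. By (E1)--(E3), every $S\in\End(X^n)$ with $n\geq1$ therefore satisfies
\begin{equation}\label{eq:ptr}
(1\otimes B^\dag)(S\otimes 1_{X^{N-1}})(1\otimes B)=E\Big(S\big(1\otimes E^{N-1}(BB^\dag)\big)\Big)=\frac{E(S)}{[N]}.
\end{equation}
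By \eqref{eq:values} the same formula holds in $\cC_0$, with $b$ in place of $B$. Its left hand side involves only operations which $F$ preserves, so $F$ commutes with $E$. The mirror image argument shows that $F$ commutes with $E'$. Thus (R1) is the image of the first equation in \eqref{eq:values}.
\end{proof}

The main theorem now follows by putting the bijections together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:dictionary} and Theorem~\ref{thm:unitary}, equivalence classes of modules with fusion graph $\Gamma$ correspond to $\dag$-realisations up to unitary isomorphism. By Lemma~\ref{lem:cells}, $\dag$-realisations correspond to cell systems. Conjugating a $\dag$-realisation by a unitary $T\in\End(X)$ gives another, whose cell system is $\big(T^{\otimes2}U(T^\dag)^{\otimes2},\,T^{\otimes N}B\big)$. So two $\dag$-realisations are unitarily isomorphic exactly when their cell systems are equivalent. This proves the theorem without the word ``pivotal''.

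Finally, every such module is pivotal. This is a case of \cite[Proposition 5.8]{Sch}, but it can also be read off from \eqref{eq:ptr}. Define a trace on the module by $\Tr(1_{m_v})=\lambda_v$. The objects $y$ whose partial traces are compatible with $\Tr$ are closed under sums, summands and tensor products. So it suffices to consider $S\in\End(m_v\otimes x)$, that is, an element of $\End(X)$ supported on the edges leaving $v$. As in \eqref{eq:ptr}, its categorical partial trace is $[N](1\otimes b^\dag)(S\otimes1)(1\otimes b)$. In the $\dag$-realisation this is $[N]B^\dag(S\otimes1)B=E(S)$, and
\[ \Tr(E(S))=\lambda_v\,E(S)_{v,v}=\sum_e\lambda_{t(e)}S_{e,e}=\Tr(S).\qedhere \]
\end{proof}

\begin{remark}
The equation $E'(U)=[N-1]$ was not used to construct $F$, and was recovered from $F$ afterwards. This half of (R1) is therefore a consequence of the other equations.
\end{remark}

\section{An Example}

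As a check on the conventions, take $k=1$, so that $[N]=1$ and $[N-1]=[2]$. Let $\Gamma$ be the oriented cycle on $\mathbb{Z}_m$, with $\lambda_v=1$. Relation (R1) forces $U=[2]$, after which (R2), (R3), (Hecke) and (BA) hold. Relation (N) requires $m\mid N$, and says that $B$ assigns a phase $\beta_v$ to the loop based at $v$. Relation (RI) reads $\beta_v=\tau\beta_{v+1}$. So a solution exists precisely when $m\mid N$ and $\tau^m=1$, and it is then unique up to equivalence. In particular, for $N=2$ and $\omega=1$ there is a module of rank $2$ and none of rank $1$, as expected for the semion category.

\end{document}
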